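# Solitons and integrable defects for generalized Riemann–Hilbert–Birkhoff hierarchies of arbitrary grade and rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized Riemann–Hilbert–Birkhoff hierarchies of $sl(n)$ with principal, homogeneous or mixed gradation and a regular semisimple generator of any grade. On every constant vacuum we obtain the tau functions for any number of vertices as finite determinants. These solitons exhaust the solutions that are stationary under a hyperbolic flow and approach the vacuum. For analytic solutions, a defect condition imposed at one point is shown to extend to a Bäcklund transformation. We then classify the outgoing states when an arbitrary multi-soliton meets a generic defect of any order. For the Chen–Lee–Liu hierarchy this gives all class B solutions in closed form, and a new scattering channel that converts one kind of vertex into the other.

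## 1 Introduction

A gradation of an affine algebra and a constant semisimple element $E$ determine a hierarchy of zero curvature equations [1, 2],

$$[\partial_x+A_x,\ \partial_t+A_t]=0. \tag{1.1}$$

Its solitons are obtained by dressing a vacuum [3, 4]. The generalized Riemann–Hilbert–Birkhoff (g-RHB) decomposition of Aratyn et al. [5] allows $E$ to have grade $a>1$ and the vacuum to be a nonzero constant. That work derives $sl(2)$ flows with $a\le3$.

Adans et al. [6] treated $a=2$, the Chen–Lee–Liu (CLL) hierarchy. They found the tau functions for any number of vertices of one kind (class A) and for one pair of opposite vertices (class B). They also solved the type II defect conditions for four ansätze, each with at most two solitons per side and equal vacua. Solitons for $a>2$, and mixed gradations, were left open.

Here we treat all grades, all ranks and all constant vacua, and we determine the outgoing state of a defect without an ansatz.

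Several ingredients are known. Our dressing is the rational one of Zakharov and Shabat [3], and determinant tau functions of Drinfeld–Sokolov hierarchies appear in [7]. Higher flows serve as space variables in [8], and CLL multi-solitons on the zero vacuum are given in [9]. Defects as frozen Bäcklund transformations, with delay, absorption and emission, come from [10, 11, 12]. The closest results on defects are Gruner's construction of independently transmitted NLS $N$-solitons [13] and the finite-gap solutions of Corrigan and Parini [14]. Bäcklund maps of polynomial Lax matrices are studied in [15], and a uniqueness theorem for stationary KdV two-solitons is proved in [16].

Section 2 defines the hierarchies, and Section 3 gives examples. In Section 4 we compute the tau functions, find when class A exists, and prove completeness. Section 5 extends the defect condition off the defect. Section 6 derives the scattering law.

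## 2 The g-RHB decomposition for $sl(n)$

### 2.1 Gradation, vacua and flows

Fix integers $0=g_1\le\dots\le g_n<N$ and give $\lambda^me_{\alpha\beta}$ the grade $mN+g_\beta-g_\alpha$. Matrices of grade zero are constant and block diagonal. An expansion at $\lambda=0$ has grades $\ge0$ exactly when it is holomorphic with block upper triangular value. An expansion at $\infty$ has grades $\le0$ exactly when it is holomorphic with block lower triangular value. The *top term* of a series is its component of highest grade.

Let $E$ be traceless, of grade $a\ge1$, with distinct eigenvalues for $\lambda\ne0$. The kernel $\mathcal K$ and image $\mathcal M$ of $\operatorname{ad}E$ on matrix series are complementary and graded. The algebra $\mathcal K$ is commutative, and $\mathcal K\mathcal M,\ \mathcal M\mathcal K\subset\mathcal M$.

The gauge parameter is a linear map $c$ from grade zero matrices to traceless grade zero elements of $\mathcal K$. It is required to vanish on commutators and on the identity, so it is invariant under conjugation. Put $\pi(Y)=Y_{\ge0}-c(Y_0)$.

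A *vacuum* is any constant traceless matrix

$$\Lambda=E+(\text{grades }0,\dots,a-1).$$

Its Heisenberg algebra $\mathcal H$ consists of the traceless Laurent polynomials commuting with $\Lambda$. It is abelian and contains $f(\lambda)\Lambda$ for every Laurent polynomial $f$. We attach times $t_\epsilon$ to finitely many $\epsilon\in\mathcal H$, with $t_\Lambda=x$, and set $\Psi=\exp(-\sum t_\epsilon\epsilon)$.

As in [5, 6], a solution is a family of traceless Laurent polynomials

$$A_\epsilon=\Theta_\pm\epsilon\,\Theta_\pm^{-1}-(\partial_\epsilon\Theta_\pm)\Theta_\pm^{-1}. \tag{2.1}$$

Here $\Theta_-$ and $\Theta_+$ are series of grades $\le0$ and $\ge0$, with invertible grade zero parts $B_-$ and $B_+$. We require that $B_-$ commute with $E$ and that

$$dB_-\,B_-^{-1}=-c(dB\,B^{-1}),\qquad B=B_-^{-1}B_+. \tag{2.2}$$

This is the choice $\tilde B=B^{-c}$ of [6].

Call $\epsilon$ *positive* if it has no negative grades, and put $G_\epsilon=\Theta_-\epsilon\,\Theta_-^{-1}$. For positive $\epsilon$, the grade zero part of (2.1) is

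$$(A_\epsilon)_0=(G_\epsilon)_0-\partial_\epsilon B_-B_-^{-1}=B_+\epsilon_0B_+^{-1}-\partial_\epsilon B_+B_+^{-1}.$$

Applying $c$ gives $c((G_\epsilon-\epsilon)_0)=-c(\partial_\epsilon B\,B^{-1})$. Along a positive flow, (2.2) is therefore equivalent to

$$A_\epsilon=\epsilon+\pi(G_\epsilon-\epsilon). \tag{2.3}$$

### 2.2 Local form of the positive flows

We use the Drinfeld–Sokolov lemma [1, 2]. There is a series $Z=1+(\text{lower grades})$, whose coefficients are differential polynomials in $A_x$, such that

$$Z^{-1}(\partial_x+A_x)Z=\partial_x+h,\qquad h\in\mathcal K.$$

Write $Z_\Lambda$ for its value on the vacuum. We also use the following fact.

**(∗)** *Let $h,h'\in\mathcal K$ have the same top term, of positive grade and with distinct eigenvalues. If $\partial Y+h'Y-Yh\in\mathcal K$, then $Y\in\mathcal K$.*

Indeed, the $\mathcal M$-component of $Y$ solves the homogeneous equation. Its top term then commutes with that of $h$, so it vanishes.

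By (∗), both $Z_\Lambda^{-1}\epsilon Z_\Lambda$ and $Z^{-1}\Theta_-Z_\Lambda$ lie in $\mathcal K$. Hence

$$G_\epsilon=ZZ_\Lambda^{-1}\epsilon\,Z_\Lambda Z^{-1}$$

is a differential polynomial. Equation (2.3) with $\epsilon=\Lambda$ fixes the form of $A_x$, and (1.1) with $A_t=A_\epsilon$ is a local evolution equation.

Conversely, every solution of this equation has a series $\Theta_-$ locally. Write $Z^{-1}(\partial_t+A_t)Z=\partial_t+h^t$. Then (1.1) and (∗) give $h^t\in\mathcal K$. The form

$$(h-Z_\Lambda^{-1}\Lambda Z_\Lambda)\,dx+(h^t-Z_\Lambda^{-1}\epsilon Z_\Lambda)\,dt$$

is closed, and by (2.3) it has no positive grades. If it equals $d\Omega$, take $\Theta_-=Ze^{-\Omega}Z_\Lambda^{-1}$. Its coefficients are analytic when the solution is.

## 3 Lax pairs and spectral curves

The *spectral curve* $\Gamma$ of the vacuum is $\det(\mu-\Lambda(\lambda))=0$.

Take $n=N=2$ and $g=(0,1)$. Then $c$ is a number, which is zero for odd $a$. Since $\mu^2=-\det\Lambda$ has degree $a$, a generic vacuum has genus $\lfloor(a-1)/2\rfloor$.

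For $a=2$, the identity $G_\Lambda^2=\mu^2$ and (2.3) give

$$A_x=\begin{pmatrix}\frac\lambda2-(1-c)rs&r\\ \lambda s&-\frac\lambda2+(1-c)rs\end{pmatrix},\qquad \mu^2=\frac{\lambda^2}4+cq\lambda+(1-c)^2q^2, \tag{3.1}$$

where $(r_0,s_0)$ is the vacuum and $q=r_0s_0$. The CLL hierarchy has $c=\frac12$. Its curve splits into two lines,

$$\Gamma^\pm:\ \mu=\mp\tfrac12(\lambda+q),\qquad v^+=(-r_0,\lambda)^T,\qquad v^-=(1,s_0)^T, \tag{3.2}$$

where $v^\pm$ are the eigenvectors. The positive and negative flows of [6] are $\epsilon=f\Lambda$, with $(\lambda+q)f(\lambda)$ equal to their frequency $\omega(\lambda)$.

A mixed gradation is given by $n=3$, $N=2$, $g=(0,0,1)$. The elements $E=\lambda^j(e_{23}+\lambda e_{32})$ then define hierarchies of Yajima–Oikawa type of grade $2j+1$.

## 4 The dressing method and tau functions

### 4.1 Dressing transformation

Choose distinct *nodes* $k_i\ne0$ at which $\Lambda$ has distinct eigenvalues. Near each node choose:

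- a holomorphic invertible matrix $S_i(\lambda)$ whose columns are eigenvectors of $\Lambda$, in any order;
- a meromorphic, unipotent upper triangular matrix $u_i(\lambda)$, independent of the times.

Let $\xi_\alpha(\lambda)$ be the eigenvalue of $\sum t_\epsilon\epsilon$ on column $\alpha$, and put $(\hat u_i)_{\alpha\beta}=(u_i)_{\alpha\beta}\,e^{\xi_\beta-\xi_\alpha}$.

**Problem (P).** Find a rational matrix $\Theta$, holomorphic and invertible on the Riemann sphere away from the nodes, such that:

1. $\Theta S_i\hat u_i$, or equivalently $\Theta\Psi S_iu_i$, is holomorphic and invertible at $k_i$;
2. $\Theta(\infty)$ is block lower triangular and $\Theta(0)$ is block upper triangular.

Since $S_iu_i$ does not depend on the times, $A_\epsilon=-\partial_\epsilon(\Theta\Psi)(\Theta\Psi)^{-1}$ has no pole at the nodes. It is thus a Laurent polynomial. It satisfies (2.1), with $\Theta_-$ and $\Theta_+$ the expansions of $\Theta$ at $\infty$ and $0$.

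### 4.2 Tau functions

Let $\nu_i$ be $n-1$ times the pole order of $u_i$. Given a holomorphic row $F$, exactly one principal part $\mathsf a$ makes $(\mathsf a+F)\hat u_i$ holomorphic. Its components are found successively:

$$\mathsf a_\beta=-\Big[\sum_{\alpha<\beta}(\mathsf a_\alpha+F_\alpha)(\hat u_i)_{\alpha\beta}\Big]_-,$$

where $[\,\cdot\,]_-$ denotes the principal part.

Represent $F$ by its Taylor coefficients of orders $m<\nu_i$, and $\mathsf a$ by its coefficients of $(\lambda-k_i)^{-m-1}$, $m<\nu_i$. No other coefficients enter. The recursion then reads $\mathsf a=-FH_i$, where $H_i$ is polynomial in the Laurent coefficients of $\hat u_i$. Put $H=\bigoplus H_i$.

Using Taylor coefficients of the same orders at the nodes, form:

- the block row $V$ from $S_j(\lambda)$;
- the block column $W(\lambda)$ from $S_i(z)^{-1}/(\lambda-z)$, expanded in $z$;
- the block matrices $K_l$, $0\le l<n$, from the holomorphic kernels

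$$K_l(z,\lambda)=\frac{S_i(z)^{-1}D_l(\lambda/z)S_j(\lambda)-\delta_{ij}}{\lambda-z}. \tag{4.1}$$

Here $D_l(y)=1+(y-1)\Pi_l$, and $\Pi_l$ projects on the first $l$ coordinates. Define

$$\tau_l=\det(1+K_lH),\qquad T(\lambda)=1-VH(1+K_0H)^{-1}W(\lambda). \tag{4.2}$$

To see that these solve (P), consider

$$T=1+\mathsf aW(\lambda)=1+\sum_i\operatorname*{res}_{z=k_i}\frac{\mathsf a_i(z)S_i(z)^{-1}}{\lambda-z}$$

with unknown matrix principal parts $\mathsf a_i$. Near $k_j$ we have $TS_j=\mathsf a_j+F_j$, where the holomorphic $F_j$ have Taylor coefficients $V+\mathsf aK_0$. So all $TS_j\hat u_j$ are holomorphic exactly when $\mathsf a=-(V+\mathsf aK_0)H$. If $\tau_0\ne0$, this gives (4.2). Then $\det T$ is entire and tends to $1$, so $\det T=1$.

Conversely, suppose (P) has a solution $\Theta$, and let a row $\mathsf a$ satisfy $\mathsf a(1+K_0H)=0$. Then $\mathsf aW\Theta^{-1}$ is entire and vanishes at $\infty$, so $\mathsf a=0$. Hence $\tau_0\ne0$, and Liouville's theorem gives $\Theta=\Theta(\infty)T$.

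Condition 2 now asks for a block Gauss decomposition $T(0)=T_<BT_>$, with unipotent lower and upper factors. Since $K_l=K_0-W(0)\Pi_lV$, the leading $l\times l$ minor of $T(0)$ is $\tau_l/\tau_0$. We have proved the following.

**Theorem 1.** *Problem (P) is solvable exactly when $\tau_0\ne0$ and $\tau_l\ne0$ for all $l$ with $g_l<g_{l+1}$. Its solutions are $\Theta=B_-T_<^{-1}T$, with $B_-$ invertible of grade zero. The choice $B_-=\exp(-c\log B)$ solves all positive and negative flows.*

We call these the *soliton solutions* on $\Lambda$.

### 4.3 Vertex operators

A *simple vertex* is $u_i=1+\text{const}\cdot e_{\alpha\beta}/(\lambda-k_i)$. Let $v_i$ be column $\alpha$ of $S_i$, and $w_i$ row $\beta$ of $S_i^{-1}$. The two expansions of $v_i(k_i)w_i(k_i)/(\lambda-k_i)$ differ by $\sum_jk_i^{-j-1}\lambda^jv_i(k_i)w_i(k_i)$, the loop part of a vertex operator.

The matrix $H_i$ has a single nonzero entry, the *weight* $\rho_i=\text{const}\cdot e^{\xi_\beta(k_i)-\xi_\alpha(k_i)}$. Thus

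$$\tau_l=\det\left(\delta_{ij}+\rho_j\,\frac{w_i(z)D_l(\lambda/z)v_j(\lambda)}{\lambda-z}\bigg|_{z=k_i,\ \lambda=k_j}\right), \tag{4.3}$$

with limits taken on the diagonal.

For $n=2$ take $\det S_i=1$, so that $w=(-v^2,v^1)$ in components. The kernels become

$$K_l(z,\lambda)=\frac{v^1(z)v^2(\lambda)-(\lambda/z)^l\,v^2(z)v^1(\lambda)}{\lambda-z},\qquad l=0,1. \tag{4.4}$$

With $v=(1,y)^T$, $K_0$ is the Loewner matrix of the algebraic function $y=(\mu-\Lambda_{11})/\Lambda_{12}$.

### 4.4 Class A and the Burgers reduction

Let $n=2$, and put all vertices on one local branch of $\Gamma$. In the Burgers solutions of [6], $\tau_0$ remains linear however many vertices are used. We ask when its degree in the weights stays bounded. The argument is Loewner's rank criterion [17].

The coefficients of $\tau_0$ are the principal minors of the symmetric matrix $K_0$. Such a matrix has a nonzero principal minor of order equal to its rank, so bounded degree means bounded rank.

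If $\mu$ is polynomial, we can take $v$ polynomial. Then $K_0(z,\lambda)$ is a polynomial and has finite rank.

Conversely, if $v^1\equiv0$, then $\Lambda$ is triangular and $\mu$ is polynomial. Otherwise bounded rank gives a nontrivial relation

$$\sum_i C_i\,\frac{y(\lambda)-y(z_i)}{\lambda-z_i}=0.$$

Hence $y$ and $\mu$ are rational, and $\mu$ is polynomial because $\mu^2$ is.

**Theorem 2.** *The degree stays bounded if and only if $\Gamma$ is reducible.*

For the principal gradation this never happens when $a$ is odd. In (3.1) it happens exactly when $(2c-1)q=0$, which singles out CLL among the vacua with $q\ne0$.

### 4.5 Class B for the CLL hierarchy

Take any number of vertices $V^+$ on $\Gamma^+$, with nodes $k_i$ and weights $\rho_i$. Take any number of vertices $V^-$ on $\Gamma^-$, with nodes $p_j$ and weights $-p_j\sigma_j$. Then

$$\rho_i\propto e^{(k_i+q)x+\omega(k_i)t},\qquad \sigma_j\propto e^{-(p_j+q)x-\omega(p_j)t}.$$

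For subsets $I,J$ of the two sets of nodes, put

$$C_{IJ}=\frac{\prod_{i<i'}(k_i-k_{i'})\prod_{j<j'}(p_j-p_{j'})}{\prod_{i,j}(k_i-p_j)},\qquad \mathcal T_d[\phi,\psi]=\sum_{|I|-|J|=d}C_{IJ}^2\prod_{i\in I}\phi(k_i)\rho_i\prod_{j\in J}\psi(p_j)\sigma_j .$$

With $\chi(\lambda)=(\lambda+q)^2$, Appendix A evaluates the determinants:

$$r=\frac{r_0\mathcal T_0[1,\lambda\chi]-\mathcal T_{-1}[\chi,\lambda]}{\mathcal T_0[\lambda,\chi]+s_0\mathcal T_{-1}[\lambda\chi,1]},\qquad s=\frac{s_0\mathcal T_0[\lambda\chi,1]+\mathcal T_1[\lambda,\chi]}{\mathcal T_0[\chi,\lambda]-r_0\mathcal T_1[1,\lambda\chi]}. \tag{4.5}$$

The denominators are $\tau_1$ and $\tau_0$. Vertices of one kind give class A of [6], and one vertex of each kind gives their two-soliton solution.

### 4.6 Completeness

We return to general $n$. Let $f$ be a polynomial of degree $m$ with $f(0)\ne0$. Call the flow $\epsilon=f\Lambda$ *hyperbolic* if, at each root of $f$, the eigenvalues of $\Lambda$ have pairwise different real parts.

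Let $A_x$ be a smooth Lax operator on a half-line, stationary under such a flow. Suppose that $A_x\to\Lambda$ and all its derivatives tend to zero as $x\to-\infty$.

**Step 1: a finite-dimensional system.** The matrix $M=A_t$ obeys $\partial_xM=[M,A_x]$. By (∗), $Z^{-1}MZ$ lies in $\mathcal K$ and is constant. Letting $x\to-\infty$ gives $M=fG_\Lambda$. Hence

$$\partial_xM=[M,\ell(M)],\qquad \ell(M)=\Lambda+\pi(M/f-\Lambda). \tag{4.6}$$

The quantity $c(M_0)$ is conserved. So $M$ lies in the affine space $\mathfrak M$ of matrices $f\Lambda+Y$, with $Y$ traceless of grades $0,\dots,mN+a-1$ and $c(Y_0)=0$.

The vector field (4.6) is tangent to $\mathfrak M$, because $\ell(M)-M/f$ has grades $\le0$ and its grade zero part commutes with $E$. The field vanishes whenever $f$ divides $M$, since then $\ell(M)=M/f$.

The nonzero eigenvalues of its linearization at $f\Lambda$ are therefore among those of $Y\mapsto[Y,\Lambda]$ modulo $f$. At most $m\,n(n-1)/2$ of them have positive real part.

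**Step 2: the convergence is exponential.** At a root $k$ of multiplicity $\nu$, put $\zeta=(\lambda-k)^\nu$ and write $S^{-1}MS=F+\zeta P$, with $\deg F<\nu$. Then $F\to0$ and $P\to(f/\zeta)\hat\mu$, where $\hat\mu=S^{-1}\Lambda S$ is diagonal.

The trace $\operatorname{tr}M^j=f^j\operatorname{tr}\Lambda^j$ is divisible by $\zeta^j$. Its coefficients of orders $(j-1)\nu,\dots,j\nu-1$ give

$$\operatorname{tr}(P^{j-1}F)=O(|F|^2)\pmod\zeta,\qquad j=1,\dots,n.$$

The Vandermonde matrix of the limit of $P$ is invertible modulo $\zeta$. So the diagonal of $F$ is $o(|F|)$. The other entries satisfy

$$\partial_xF_{\alpha\beta}=(\mu_\beta-\mu_\alpha)F_{\alpha\beta}+o(|F|)\pmod\zeta.$$

Perron's theorem [18, Ch. IV] states that a solution of $y'=Jy+o(|y|)$ tending to zero decays exponentially if $J$ has no imaginary eigenvalue. Thus $M$ modulo $f$ decays exponentially. By Step 1, so do $\partial_xM$ and $M-f\Lambda$.

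Orbits that converge exponentially to an equilibrium eventually lie in its local unstable manifold. The dimension of that manifold is the number of eigenvalues with positive real part [19, Ch. IX].

**Step 3: solitons fill this manifold.** At each root, order the eigenvalues by increasing real part. Choose a strictly upper triangular principal part $Y$ of order at most $\nu$. These choices have $m\,n(n-1)/2$ complex parameters in total.

The equation $u^{-1}\hat\mu u=\hat\mu+Y$ determines a unipotent $u$ recursively. For the corresponding soliton solution,

$$M=f\,\Theta\Lambda\Theta^{-1}=f\,\Phi(\hat\mu+Y)\Phi^{-1},\qquad\Phi=\Theta\Psi Su,$$

is holomorphic at the roots. So $M$ lies in $\mathfrak M$ and solves (4.6).

At $x=0$ we have $M=S(fY)S^{-1}+O(Y^2)$ modulo $\zeta$, so $Y\mapsto M$ is an immersion near $Y=0$. As $x\to-\infty$, $H\to0$ exponentially and uniformly for small $Y$. The image therefore lies in the local unstable manifold. By dimension, it covers a neighbourhood of $f\Lambda$ there. Uniqueness for (4.6) completes the proof.

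**Theorem 3.** *A solution that is stationary under a hyperbolic flow $f\Lambda$, and tends to $\Lambda$ with all derivatives as $x\to-\infty$, is a soliton solution with nodes among the roots of $f$.*

This includes travelling waves of a flow $f\Lambda$ with speed $\mathrm v$, whenever $f+\mathrm v$ satisfies the hypotheses.

## 5 Gauge-Bäcklund transformation

Fix a positive flow $\epsilon$ whose top term has positive grade and distinct eigenvalues, for example $f\Lambda$ with $f$ a nonzero polynomial. Let $A^L$ and $A^R$ be solutions to the left and right of $x=x_0$. We assume that both continue analytically to a rectangle around a segment of this line.

A *defect of order $d$* is a matrix $U(t)$ of grades $0,\dots,dN$, with invertible components of grades $0$ and $dN$, such that

$$\partial_tU=UA_t^L-A_t^RU\qquad\text{at }x=x_0. \tag{5.1}$$

The type II matrix of [6], multiplied by $\lambda$, is the case $n=N=2$, $d=1$.

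At $x_0$ put $Y=(\Theta_-^R)^{-1}U\Theta_-^L$. Then (2.1) and (5.1) give $\partial_tY=[Y,\epsilon]$. By (∗), $Z_\Lambda^{-1}YZ_\Lambda\in\mathcal K$. So $Y$ commutes with $\Lambda$ and $\epsilon$, and is constant.

The series $\hat U=\Theta_-^RY(\Theta_-^L)^{-1}$ has grades $\le dN$ and equals $U$ at $x_0$. Throughout the rectangle it satisfies

$$\partial_x\hat U=\hat UA_x^L-A_x^R\hat U,\qquad\partial_t\hat U=\hat UA_t^L-A_t^R\hat U. \tag{5.2}$$

By repeated differentiation of the first equation, no $x$-derivative of $\hat U$ at $x_0$ contains negative grades. The coefficients are analytic, so those of negative grade vanish identically.

**Theorem 4.** *The defect matrix extends to a gauge-Bäcklund transformation (5.2) with the same grades.*

We write $U$ for the extension. By (5.2), its top term commutes with $E$. Its determinant is a polynomial of degree $nd$, independent of $x$ and $t$, with nonzero roots $\kappa_j$.

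## 6 Solitons and integrable defects

### 6.1 The scattering law

Let the left solution be any soliton solution on $\Lambda$. Assume that the $\kappa_j$ are simple and that $\Lambda(\kappa_j)$ has distinct eigenvalues. If some $\kappa_j$ is not a node, add it with $u=1$ and any ordering of the eigenvectors.

Near a root $\kappa$, the matrix $\Phi=\Theta\Psi Su$ is holomorphic and invertible, and it solves the left linear system. By Theorem 4, $U\Phi$ solves the right one. Hence the kernel of $U\Phi$ at $\lambda=\kappa$ is a *constant* line.

Let $\beta$ be the position of the last nonzero entry of its generator. The line is spanned by $be_\beta$, where $b$ is constant, unipotent upper triangular, and differs from the identity only in column $\beta$. Put

$$\Delta=\operatorname{diag}(1,\dots,\lambda-\kappa,\dots,1),$$

with $\lambda-\kappa$ in position $\beta$. Then $U\Phi b\Delta^{-1}$ is holomorphic and invertible. Let $Q\in\Gamma$ be the point over $\kappa$ belonging to column $\beta$ of $S$, and $v(Q)$ that column. At the other nodes put $b=\Delta=1$.

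Suppose there is a constant matrix $U_0$ of the same shape as $U$, with top term commuting with $E$, such that

$$U_0(\kappa_j)\,v(Q_j)=0,\qquad j=1,\dots,nd. \tag{6.1}$$

Define

$$\Lambda'=U_0\Lambda U_0^{-1},\qquad S'=U_0S\Delta^{-1},\qquad u'=\Delta\,u\,b\,\Delta^{-1}. \tag{6.2}$$

Each $S'$ is holomorphic and invertible, so $\Lambda'$ and all $\epsilon'=U_0\epsilon U_0^{-1}$ have no poles at the $\kappa_j$. Thus $\Lambda'$ is a vacuum with the same spectral curve. For positive flows $c(\epsilon'_0)=c(\epsilon_0)$, so (2.3) gives the same equations.

Now put $\Theta'=U\Theta U_0^{-1}$ and $\Psi'=U_0\Psi U_0^{-1}$. Then

$$\Theta'\Psi'S'u'=U\Phi b\Delta^{-1}. \tag{6.3}$$

So $\Theta'$ solves (P) for the data (6.2), and it produces the right potentials. These satisfy (2.3), hence (2.2). The factor $B_-$ of $\Theta'$ therefore agrees with that of Theorem 1 up to a constant.

Conversely, choose any $\kappa_j,Q_j,b_j$ for which $U_0$ exists, and take $\Theta'$ from Theorem 1. Then

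$$U=\Theta'U_0\Theta^{-1}=(\Theta'\Psi'S'u')\,\Delta b^{-1}\Phi^{-1}$$

is holomorphic at all nodes. It is thus a polynomial of the required shape, and it intertwines all flows.

It remains to solve (6.1). With top term $\lambda^d$, each row of $U_0$ has $nd$ unknowns. They multiply the functions $\lambda^mv^\alpha$, with $d$ consecutive values of $m$ for each $\alpha$.

If $\Gamma$ is irreducible, the components $v^\alpha$ are linearly independent over $\mathbb C(\lambda)$. Indeed, a relation would continue to all $n$ branches, whose eigenvectors form a basis. So the determinant of the system does not vanish identically on the irreducible variety $\Gamma^{nd}$.

**Theorem 5.** *Under the assumptions above, the defect determines points $Q_j$ and constants $b_j$. If (6.1) is solvable, the right solution is the soliton solution with data (6.2), up to conjugation by a constant grade zero matrix commuting with $E$. Every such set of data occurs, wherever its tau functions are nonzero. If $\Gamma$ is irreducible and $(\kappa_j)$ avoids a proper algebraic subset, (6.1) is solvable for all choices of the $Q_j$.*

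### 6.2 Delay, absorption and emission

Fix eigenvectors $v$ of $\Lambda$ and $v'$ of $\Lambda'$, and write $U_0v(P)=\eta(P)v'(P)$ for $P\in\Gamma$. At a node that is not a root, (6.2) multiplies $u_{\alpha\beta}$ by $\eta(P_\alpha)/\eta(P_\beta)$. Each such soliton is therefore delayed independently of the others.

Take $n=N=2$ and $d=1$, with $v=(1,y)^T$, $v'=(1,y')^T$ and top term $\lambda$ for $U_0$. Solving the first row of (6.1) shows that the weight of a simple vertex at $P$ is multiplied by

$$R(P)=\frac{1}{(\lambda-\kappa_1)(\lambda-\kappa_2)}\left(\lambda-\kappa_1-(\kappa_2-\kappa_1)\frac{y(P)-y(Q_1)}{y(Q_2)-y(Q_1)}\right)^2. \tag{6.4}$$

At a root there are two possibilities.

- **Absorption** ($\beta=1$): $u'_{12}=(\lambda-\kappa)u_{12}$. A simple vertex at $\kappa$ disappears.
- **Emission** ($\beta=2$): $u'_{12}=(u_{12}+b_{12})/(\lambda-\kappa)$. A vertex of arbitrary weight is created, or an existing pole gains one order.

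Equal vacua on both sides, as assumed in [6], are special to low grades. Suppose $\Lambda(\lambda)\ne0$ for every $\lambda$, and that $\Lambda$ is the solution on both sides. Section 5 with $\Theta_-=1$ shows that $U$ commutes with $\Lambda$. Hence $U=f_1+f_2\Lambda$ with polynomial $f_1,f_2$, and $U$ is scalar if $2d<a$. *For $a\ge3$, a nonscalar type II defect cannot join such a vacuum to itself.*

### 6.3 The CLL hierarchy

Here $\Gamma$ is reducible and (6.1) can fail. Let the left solution be (4.5), and let $\kappa_1\ne\kappa_2$ differ from $-q$ and from the nodes. Put

$$e_\kappa(\lambda)=\frac{\kappa-\lambda}{\kappa+q},\qquad U_0=\frac{\eta^++\eta^-}2+\frac{\eta^--\eta^+}{\lambda+q}\,\Lambda,$$

for rational functions with $\eta^\pm(-q)=1$. Then $U_0v^\pm=\eta^\pm v^\pm$, and $U_0$ is holomorphic and invertible at $-q$. It preserves the vacuum and has delay factor $R=\eta^+/\eta^-$ on $\Gamma^+$.

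By ordering the eigenvectors suitably, we can place $Q_1,Q_2$ on opposite lines. The only exception is when the kernels of $U(\kappa_1)$ and $U(\kappa_2)$ are both spanned by $\Theta v^+$, or both by $\Theta v^-$. For opposite lines, Theorem 5 applies with $\eta^+=e_{\kappa_2}$ and $\eta^-=e_{\kappa_1}$, after relabelling the roots.

Suppose both kernels are spanned by $\Theta v^+$. If there were no vertex $V^-$, then $U\Theta v^+$ would be a polynomial vector vanishing at $\kappa_1$ and $\kappa_2$. Its first entry would have degree $\le1$. Its second would have degree $\le2$ and vanish at $0$. The vector would be zero, which is impossible.

So there is a vertex $V^-$, with node $p$ and parameter $\sigma$. Its condition in (P) says that

$$\Theta v^-\quad\text{and}\quad\Theta\Big(v^+-\frac{(p+q)\,p\sigma}{\lambda-p}\,v^-\Big)$$

are holomorphic at $p$. Take $\eta^+=e_{\kappa_1}e_{\kappa_2}/e_p$ and $\eta^-=e_p$. Then $\Theta'=U\Theta U_0^{-1}$ has constant determinant, is regular at the roots, and satisfies condition 2 of (P). At $p$, the vectors $\Theta'v^+$ and $\Theta'(\eta^+v^++p\sigma v^-)$ are holomorphic. Equivalently, so are

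$$\Theta'v^+\quad\text{and}\quad\Theta'\Big(v^--\frac{(p+q)\rho}{\lambda-p}\,v^+\Big),\qquad\rho=\frac{e_{\kappa_1}(p)\,e_{\kappa_2}(p)}{p\sigma}.$$

This is the condition for a vertex $V^+$ of weight $\rho$. The gauge argument and the converse of Section 6.1 apply unchanged.

If both kernels are spanned by $\Theta v^-$, exchange the two lines. A vertex $V^+$ must then exist, since otherwise $U\Theta v^-$ would have degree $\le1$ and two zeros.

**Theorem 6.** *Up to a constant scaling $(r,s)\to(Cr,s/C)$, the right solution is (4.5) on the same vacuum. The surviving vertices have $\rho_i\to R(k_i)\rho_i$ and $\sigma_j\to\sigma_j/R(p_j)$. The following list is exhaustive, and every case occurs.*

| Process | $R$ | Change of vertices |
|---|---|---|
| Transmission | $e_{\kappa_2}/e_{\kappa_1}$ | a $V^+$ at $\kappa_1$ and a $V^-$ at $\kappa_2$ may be added, with arbitrary weights |
| Conversion $V^-\to V^+$ at $p$ | $e_{\kappa_1}e_{\kappa_2}/e_p^2$ | $\rho\sigma=e_{\kappa_1}(p)e_{\kappa_2}(p)/p$ |
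| Conversion $V^+\to V^-$ at $k$ | $e_k^2/(e_{\kappa_1}e_{\kappa_2})$ | $\rho\sigma=e_{\kappa_1}(k)e_{\kappa_2}(k)/k$ |

The four processes of [6] belong to the first row. For $q\ne0$ their parameters give $\eta^+\propto\alpha_2\lambda+\gamma_1$ and $\eta^-\propto\alpha_1\lambda+\gamma_2$, and their constraint expresses $\eta^+(-q)=\eta^-(-q)$.

The simplest conversion exchanges the two Burgers reductions:

$$(r_1,s_1)=\Big(\frac{r_0-p\sigma}{1+s_0\sigma},\ s_0\Big)\ \longrightarrow\ (r_2,s_2)=\Big(r_0,\ \frac{s_0+p\rho}{1-r_0\rho}\Big).$$

It can be checked by substitution in the type II relations of [6]. Use $e^{J_1}=e^{qx}(1+s_0\sigma)$ and $e^{J_2}=e^{qx}/(1-r_0\rho)$, with

$$\gamma_2=-\alpha_1p,\qquad\gamma_1=\alpha_2q-\alpha_1(p+q)(1+q\rho\sigma).$$

## 7 Discussion and further developments

The solitons of a g-RHB hierarchy are governed by the spectral curve of its vacuum. The tau functions are determinants of a kernel on that curve, and for $sl(2)$ class A exists exactly when the curve splits. A defect acts through finitely many points of the curve, by the rule (6.2).

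Some cases remain outside our results. We assumed $E$ regular, and we excluded nodes at $\lambda=0$ and at points where eigenvalues coincide. Theorem 3 requires hyperbolicity and Theorem 4 requires analyticity. Multiple roots of $\det U$ are not treated, and the failure of (6.1) is analysed only for CLL. The solutions are complex and may have singularities, so selecting the real regular ones is a natural next problem.

## Appendix A. Matrix elements for the CLL hierarchy

Let $\varrho$ be the diagonal matrix of weights, and let $v^1,v^2$ now be the columns listing the components of all vertices. Write $T=1+T^{(1)}/\lambda+\cdots$. For $c=\frac12$, the grade one part of $\Theta\Lambda\Theta^{-1}$ gives

$$r=(r_0-T^{(1)}_{12})\,\tau_0/\tau_1,\qquad s=s_0T_{11}(0)-T_{21}(0).$$

Let $\hat k$ be the diagonal matrix of nodes. By (4.2) and the determinant formula for a rank one update,

$$r\tau_1=r_0\det\big(1+(K_0+v^1v^{1T}/r_0)\varrho\big),\qquad s\tau_0=s_0\det\big(1+(\hat kK_1+v^2v^{2T}/s_0)\,\varrho\,\hat k^{-1}\big).$$

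The cases $r_0=0$ and $s_0=0$ follow by continuity.

Put $X_{ij}=(k_i+q)/(k_i-p_j)$ and $X'_{ij}=X_{ij}-1=(p_j+q)/(k_i-p_j)$. By (3.2) and (4.4), the four symmetric matrices have these blocks:

| Matrix | $++$ | $+-$ | $--$ |
|---|---|---|---|
| $K_0$ | $-r_0$ | $X_{ij}$ | $0$ |
| $K_0+v^1v^{1T}/r_0$ | $0$ | $X'_{ij}$ | $1/r_0$ |
| $\hat kK_1$ | $0$ | $k_iX'_{ij}$ | $-s_0$ |
| $\hat kK_1+v^2v^{2T}/s_0$ | $k_ik_{i'}/s_0$ | $k_iX_{ij}$ | $0$ |

In each case one diagonal block is zero and the other has rank at most one. For a column $y$ and an $|I|\times|J|$ matrix $X$,

$$\det\begin{pmatrix}\theta\,yy^T&X\\X^T&0\end{pmatrix}=\begin{cases}(-1)^{|J|}(\det X)^2,&|I|=|J|,\\(-1)^{|J|}\,\theta\,\det(y\,|\,X)^2,&|I|=|J|+1,\\0,&\text{otherwise.}\end{cases}$$

Cauchy's determinant, with $-q$ as an extra node in the bordered case, gives

$$\det X=\pm C_{IJ}\prod_{i\in I}(k_i+q),\qquad\det(1\,|\,X)=\pm C_{IJ}\prod_{j\in J}(p_j+q).$$

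The same formulas hold for $X'$ with the two sets of nodes exchanged. Expanding $\tau_0$, $r\tau_1$, $\tau_1$ and $s\tau_0$ in principal minors yields (4.5).
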